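\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\Si}{\Sigma}
\newcommand{\di}{\partial}
\newcommand{\ND}{\mathsf{N}}\newcommand{\NS}{\mathsf{N}^{st}}
\DeclareMathOperator{\ord}{ord}

\title{On the number of Newton diagrams that determine a hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

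\begin{document}\setcounter{tocdepth}{1}
\begin{abstract}
Arnol'd asked whether every isolated hypersurface singularity becomes Newton non-degenerate after adding squares of new variables. McLean and Smith showed that it need not. We solve the corresponding problem for topological Newton non-degeneracy, in which the singularity type is to be fixed by finitely many Newton diagrams, taken in different coordinates.

Every isolated singularity becomes topologically Newton non-degenerate after adding two squares, and $\mu$ diagrams suffice. In three or more variables this is optimal up to a constant factor: there are germs that need at least $(\mu-10)/15$ diagrams, however many squares are added. For plane curves, in contrast, four squares and an absolutely bounded number of diagrams are enough.

Along a Yomdin series the number of diagrams is either bounded or of linear growth. We determine which case occurs, in terms of the ideals of the branches of the critical locus.
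\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $f:(\mC^n,0)\to(\mC,0)$ is a holomorphic germ with an isolated critical point, of Milnor number $\mu(f)\ge1$. A {\it stabilization} of $f$ is a germ $F(x,y)=f(x)+Q(y)$, where $Q$ is a non-degenerate quadratic form in any number (possibly zero) of new variables.

\subsection{}
The Newton diagram of a non-degenerate germ determines its Milnor number \cite{Kouchnirenko76} and its embedded topological type \cite{Oka79}. Many germs are degenerate in all coordinates, and two ways of extending the reach of Newton diagrams have been proposed.

The first is to add variables. Arnol'd asked whether every $f$ has a stabilization which is non-degenerate in suitable coordinates \cite[Problem 1975-3]{Arnold04}. Stevens found such stabilizations in many cases, and conjectured that certain explicit germs have none \cite{Stevens14}. The question was answered negatively by McLean and Smith \cite{McLean-Smith26}.

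The second is to use several coordinate systems. Kerner calls a germ {\it topologically Newton non-degenerate} if it has the singularity type of the general germ sharing its diagrams in some finite collection of coordinate systems \cite[\S3.2]{Kerner08}. He classified the plane curves with this property. The class is still small: for example, no branch may have two Puiseux pairs. He also observed that the number of diagrams needed grows with the number of singular branches \cite[\S3.3]{Kerner08}. For hypersurfaces he asked how large the class is.

\subsection{Motivation}
A Newton diagram records the contact of a hypersurface with the coordinate axes, which are {\it smooth} curves. Equisingularity, on the other hand, is controlled by the polar curve \cite{Teissier77}, whose branches are usually {\it singular}. This suggests combining the two approaches. Given an extra variable $u$, a singular arc $x=\ga(s)$ is the limit as $\la\to0$ of the smooth curves $(x,u)=(\ga(s),\la s)$, and each of these is an axis of some coordinate system.

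Accordingly, let $\ND(F)$ be the least number of diagrams that determine the type of $F$ (Definition \ref{Def N}), and let $\NS(f)$ be the minimum of $\ND(F)$ over all stabilizations of $f$. A positive answer to the question of Arnol'd would have given $\NS\equiv1$. We want to know whether $\NS$ is finite, and how large it can be.

\subsection{Results}
\begin{itemize}
\item {\it Which germs become topologically Newton non-degenerate after stabilization?}

All of them. For every $f$ one has
\[
\ND\big(f(x)+uv\big)\le\mu(f)
\]
(Theorem \ref{Thm Upper}). One square is not enough (Example \ref{Ex One Square}). Moreover, the diagrams of $f+uv$ in all coordinate systems determine this germ up to a unit (Proposition \ref{Prop All Diagrams}).

\item {\it Does a bounded number of diagrams suffice?}

No, as soon as $n\ge3$. Theorem \ref{Thm Lower} bounds $\NS(f)$ from below in terms of arcs in $\mC^n$. It gives, for $k\ge6$,
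\[
\NS\big(x^5+xy^3+z^3-3x^2yz+x^k\big)\ge\frac{k-1}{5}=\frac{\mu-10}{15}.
\]
Thus for each $n\ge3$ and $\mu\ge1$
\begin{equation}\label{Eq Main}
\frac{\mu-12}{15}\ \le\ \max\big\{\NS(f)~|~f\in\mC\{x_1,\dots,x_n\},\ \mu(f)\le\mu\big\}\ \le\ \mu .
\end{equation}
The negative answer of \cite{McLean-Smith26} concerns a single diagram. By \eqref{Eq Main}, the answer stays negative if one allows any fixed number of diagrams, or even $o(\mu)$ of them.

\item {\it What happens for plane curves?}

Here the number is bounded, independently of the multiplicity, the number of branches and the number of Puiseux pairs. After adding four squares, $4845$ diagrams determine the type of any plane curve singularity (Theorem \ref{Thm Curves}).

\item {\it What causes the growth?}

We answer this for Yomdin series $P+\ell^k$, where $P$ has a one-dimensional critical locus. The sequence $\NS(P+\ell^k)$ is bounded iff $P$ lies in the square of the ideal of each branch of this locus. Otherwise it grows linearly in $k$ (Theorem \ref{Thm Yomdin}).
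\end{itemize}

The polynomial $x^5+xy^3+z^3-3x^2yz$ is the principal part of the simplest conjectural counterexample in \cite{Stevens14}. The idea that trouble should come from functions singular along a curve, but outside the square of its ideal, is also due to Stevens. Lemma \ref{Lem Polar Test} is a version of the specialization of integral closure \cite{Itoh92,Hong-Ulrich14}. We include a direct proof of the form we need.

\subsection{Conventions and notations}
We write $\cO$ for the ring of holomorphic germs in the variables at hand, $\fm$ for its maximal ideal, and $J(F)$ for the ideal of partial derivatives of $F$. An {\it arc} is a non-constant holomorphic germ $\ga:(\mC,0)\to(\mC^n,0)$. We put $\ord_\ga h=\ord_s h(\ga(s))$. The order of an ideal is the least order of its elements. By the chain rule,
\begin{equation}\label{Eq Chain}
\ord_\ga f\ge\ord_\ga J(f)+1.
\end{equation}
For a germ $G(x,y)$ in the variables of a stabilization, $\ord_\ga G$ means the order along $(\ga,0)$.

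A diagram is {\it commode} if it meets every coordinate axis. Our lower bounds hold for arbitrary diagrams, and our upper bounds are attained with commode ones. So it does not matter which are admitted.

\section{When does a collection of diagrams determine the type?}
\subsection{The definition}
Let $F\in\fm^2$ have an isolated critical point and let $w$ be a local coordinate system. Denote by $I_w(F)$ the set of germs whose monomials in $w$ all lie on or above the Newton diagram of $F$. It is an ideal, and $F\in I_w(F)\subset\fm^2$. The {\it stratum} of a non-empty finite collection of coordinate systems is
\[
\Si=I_{w^{(1)}}(F)\cap\dots\cap I_{w^{(N)}}(F).
\]

\begin{Definition}\label{Def N}
The collection {\it determines the type} of $F$ if every small deformation of $F$ inside $\Si$ is $\mu$-constant. The least size of such a collection is denoted by $\ND(F)$. If there is none, $\ND(F)=\infty$.
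\end{Definition}

Thus $F$ is topologically Newton non-degenerate in the sense of \cite[\S3.2]{Kerner08} iff $\ND(F)<\infty$.

It suffices to test the deformations $F+tG$ with $G\in\Si$. Indeed, if these are $\mu$-constant, then semicontinuity of $\mu$ in the pencil spanned by $F$ and $G$ gives $\mu(G)\ge\mu(F)$ for all $G\in\Si$. By semicontinuity again, $\mu$ is then constant in every small deformation inside $\Si$. Recall also that a $\mu$-constant family $F+tG$ is topologically trivial, in any dimension \cite{Parusinski99}.

If $F$ is Newton non-degenerate in coordinates $w$, then $\ND(F)=1$. Indeed, for $G\in I_w(F)$ and small $t$, the germ $F+tG$ is non-degenerate with the same diagram, so it has the same Milnor number (\cite{Kouchnirenko76}; see \cite{Brzostowski-Oleksik16} for non-commode diagrams).

\subsection{Two criteria}
The necessary condition is a known fact. By \cite[Theorem 1.1]{Greuel86}, in a $\mu$-constant deformation $F_t$ the order of $\di_tF_t$ along any arc of the total space is at least the least order of the other partial derivatives. Taking arcs in $\{t=0\}$ gives the following.

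\begin{Lemma}\label{Lem Necessary}
Let $F$ be a stabilization of $f$. If a collection with stratum $\Si$ determines the type of $F$, then $\ord_\ga G\ge\ord_\ga J(f)$ for every $G\in\Si$ and every arc $\ga$ in $\mC^n$.
\end{Lemma}

For the sufficient condition consider the gradient map $\pi=df:(\mC^n,0)\to(\mC^n,0)$. It is finite of degree $\mu=\mu(f)$. Let $D$ be its set of critical values. Choose a covector $\xi_0\ne0$ outside the tangent cone of $D$. Let $\ga_1,\dots,\ga_r$ be primitive parametrizations of the branches of $\pi^{-1}(\mC\xi_0)$. We call them the {\it polar branches}. The map $\pi$ is unramified over the punctured line, and its degree on $\ga_i$ is $\ord_{\ga_i}J(f)$. Hence
\begin{equation}\label{Eq Sum}
\sum_{i=1}^r\ord_{\ga_i}J(f)=\mu(f).
\end{equation}

\begin{Lemma}\label{Lem Polar Test}
If $\ord_{\ga_i}h\ge\ord_{\ga_i}J(f)$ for all $i$, then $|h|\le C|df|$ near the origin.
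\end{Lemma}
\begin{proof}
Let $c_j(\xi)$ be the $j$-th elementary symmetric function of the $\mu$ values of $h$ on $\pi^{-1}(\xi)$. It is holomorphic. Put $\theta=\min_j\ord(c_j)/j$. The usual bound on the roots of a polynomial gives $|h|\le C|\pi|^\theta$. So it is enough to exclude $\theta<1$.

Suppose $\theta<1$. Take a small ball $B$ around $\xi_0$, such that $tB\cap D=\varnothing$ for small $t>0$. Over $tB$ the map $\pi$ has $\mu$ holomorphic sections $x_{t,\al}$. The functions
\[
h_{t,\al}(\xi)=t^{-\theta}h\big(x_{t,\al}(t\xi)\big),\qquad \xi\in B,
\]
are uniformly bounded. By the assumption, $h_{t,\al}(\xi_0)=O(t^{1-\theta})$. By Montel's theorem they converge, along a sequence $t\to0$, to holomorphic functions $h_1,\dots,h_\mu$ that vanish at $\xi_0$. So the $j$-th elementary symmetric function of the $h_\al$ vanishes at $\xi_0$ to order at least $j$.

This function equals $\lim t^{-j\theta}c_j(t\xi)$. If $j$ attains the minimum defining $\theta$, the limit is a non-zero polynomial of degree $j\theta<j$. Such a polynomial has no zero of order $\ge j$, a contradiction.
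\end{proof}

\begin{Corollary}\label{Cor Sufficient}
Let $F$ be a stabilization of $f$, and $\Si$ the stratum of a collection. Suppose that $\ord_{\ga_i}J(G)\ge\ord_{\ga_i}J(f)$ for every $G\in\Si$ and every polar branch $\ga_i$. Then the collection determines the type of $F$.
\end{Corollary}
\begin{proof}
Let $H$ be a partial derivative of $G\in\Si$. Lemma \ref{Lem Polar Test} applied to $H(x,0)$ gives $|H(x,y)|\le C(|df(x)|+|y|)$. Hence $|dG|\le C'|dF|$ near the origin. For $|t|<1/C'$ the gradient of $F+tG$ therefore has no zeros in a fixed punctured ball. So its local degree, which is $\mu(F+tG)$, is constant.
\end{proof}

\subsection{Weights}
All our constructions impose lower bounds on weighted orders. Such bounds can always be imposed by commode diagrams.

\begin{Lemma}\label{Lem Commode}
Given coordinates $w$ and an integer $M\ge1$, there are coordinates $w'$ in which the diagram of $F$ is commode and the following holds. For any positive integral weights of $w$ such that $F$ has weighted order $\ge M$, every $G\in I_{w'}(F)$ has weighted order $\ge M$.
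\end{Lemma}
\begin{proof}
Put $w=w'+\sum_i(w'_i)^{M+1}c_i$, with constant vectors $c_i$. The new $i$-th axis is the curve $se_i+s^{M+1}c_i$. As $F\neq0$, we can choose $c_i$ so that $F$ does not vanish identically on this curve. Then the diagram is commode.

The ideal of germs of weighted order $\ge M$ contains $\fm^M$, so it is the same for $w$ and for $w'$. If it contains $F$, then by convexity it contains $I_{w'}(F)$.
\end{proof}

\section{Two squares suffice}
\begin{Theorem}\label{Thm Upper}
For every $f$ the germ $F=f(x)+uv$ is topologically Newton non-degenerate, and $\ND(F)\le\mu(f)$.
\end{Theorem}
\begin{proof}
Let $\ga$ be an arc and $a=\ord_\ga J(f)$. We construct $a$ coordinate systems such that $\ord_\ga J(G)\ge a$ for every $G$ in their stratum. Doing this for each polar branch proves the theorem, by \eqref{Eq Sum} and Corollary \ref{Cor Sufficient}.

{\it The coordinates.} For $\la\in\mC^*$ put $\eta(s)=-f(\ga(s))/(\la s)$. By \eqref{Eq Chain}, $\eta$ is holomorphic of order $\ge a$. Define $(X,U,V)$ by
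\[
x=X+\ga(U)+\ga(V),\qquad u=\la U+\eta(V),\qquad v=\la V+\eta(U).
\]
The Jacobian at the origin is $\la^2-\eta'(0)^2$. So these are coordinates for all but finitely many $\la$. The $U$-axis is the curve
\[
C_\la:\ s\mapsto(x,u,v)=(\ga(s),\la s,\eta(s)).
\]
The germ $F$ vanishes on $C_\la$. Along this curve $\di_{X_i}F=\di_{x_i}f$ has order $\ge a$, and $\di_VF$ has order $\ge1$.

Give $U$, $X_i$, $V$ the weights $1$, $a$, $2a-1$. By what was just said, $F$ contains no pure power of $U$, and its monomials $X_iU^j$ and $VU^j$ have weight $\ge2a$. Any monomial of degree $\ge2$ in $(X,V)$ has weight $\ge2a$ as well. So $F$ has weighted order $\ge2a$. The same is true with $U$ and $V$ exchanged.

Choose $a$ distinct admissible values of $\la$, and apply Lemma \ref{Lem Commode} with $M=2a$ to each of them. This is our collection.

{\it The derivatives along $C_\la$.} Let $G$ lie in the stratum and let $\la$ be one of the chosen values. Then $G$ has weighted order $\ge2a$. Hence along $C_\la$ the derivative $\di_{X_i}G=\di_{x_i}G$ has order $\ge a$, and $\di_UG$ has order $\ge 2a-1\ge a$. Consider the identity
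\[
\di_UG=\sum_i\ga^{i\,\prime}(U)\,\di_{x_i}G+\la\,\di_uG+\eta'(U)\,\di_vG,
\]
where $\ga^i$ are the components of $\ga$. Its last term has order $\ge(a-1)+1$, because $G\in\fm^2$. So $\di_uG$ also has order $\ge a$ along $C_\la$.

{\it Interpolation.} Let $H$ be one of $\di_{x_i}G$, $\di_uG$. As $\eta=O(s^a)$, we have shown that $H(\ga(s),\la s,0)=O(s^a)$ for $a$ values of $\la$. Write
\[
H(\ga(s),\la s,0)=\sum_j h_j(\la)s^j.
\]
Here $h_j$ is a polynomial of degree $\le j$. For $j<a$ it has $a$ roots, so it is zero. Putting $\la=0$ gives $\ord_\ga H\ge a$. The same argument on the $V$-axes gives $\ord_\ga\di_vG\ge a$.
\end{proof}

\begin{Example}\label{Ex One Square}
One square does not suffice. Let $F=z^2+(x^3-y^5)^3+y^k$ with $k>15$, so that $\mu(F)=6k+22$. Consider a smooth arc. If $x$ and $y$ both have order $\ge2$ along it, then $z$ has order $1$ and $F$ has order $2$. Otherwise $(x^3-y^5)^3+y^k$ has order $9$ or $15$. This order is odd, so the leading term cannot cancel against $z^2$.

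Thus in any coordinates the diagram meets each axis at a height $\le15$. Therefore every stratum contains $\fm^{15}$, and in particular the germ $x^{15}+y^{15}+z^{15}$. So $\ND(F)=\infty$ once $6k+22>14^3$.
\end{Example}

In \cite[\S2]{Kerner08} it is asked what the diagrams in {\it all} coordinate systems determine. After adding two squares they determine the hypersurface itself.

\begin{Proposition}\label{Prop All Diagrams}
Let $F=f(x)+uv$. If $G$ has the same diagram as $F$ in every coordinate system, then $G$ is $F$ times a unit.
\end{Proposition}
\begin{proof}
A smooth curve in $\{F=0\}$ is an axis of some coordinate system. The diagram misses this axis, so $G$ vanishes on the curve. The smooth curves $s\mapsto(s\xi,s,-f(s\xi)/s)$, $|\xi|<1$, sweep out the open part $|x|<|u|$ of $\{F=0\}$. This hypersurface is normal, hence reduced and irreducible. So $F$ divides $G$. The quotient is a unit because the multiplicities agree.
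\end{proof}

\section{How many diagrams are needed?}
For an arc $\ga$ in $\mC^n$ let $I_j(\ga)=\{h\in\mC\{x\}~|~\ord_\ga h\ge j\}$, and put
\[
\si_\ga(f)=\max\{j~|~f\in I_j(\ga)^2\}.
\]
Since $I_1(\ga)=\fm$, we have $\si_\ga(f)\ge1$. By the Leibniz rule, $\si_\ga(f)\le\ord_\ga J(f)$.

\begin{Theorem}\label{Thm Lower}
For every arc $\ga$ one has
\[
\NS(f)\ge\frac{\ord_\ga J(f)}{3\,\si_\ga(f)}.
\]
\end{Theorem}

The main point is the following estimate for a single diagram, in which the number of added squares does not appear.

\begin{Lemma}\label{Lem Monomial}
Let $\si=\si_\ga(f)<\ord_\ga J(f)$. Let $F$ be any stabilization of $f$ and $w$ any coordinate system. Then $F$ contains a monomial $w^m$ with $\ord_\ga w^m\le3\si$.
\end{Lemma}
\begin{proof}
Let $K$ be the ideal of germs $G(x,y)$ with $\ord_\ga G\ge\si+1$. It contains $\fm^{\si+1}$. It also contains $J(F)=J(f)+(y)$. Let $S=\{i~|~w_i\in K\}$ and write
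\[
F=R+\sum_{i\in S}w_ig_i,
\]
where $R$ involves only the $w_i$ with $i\notin S$. For $l\in S$ we have
\[
g_l=\di_{w_l}F-\sum_{i\in S}w_i\,\di_{w_l}g_i\in K.
\]
Hence $F-R\in K^2$.

Suppose that all the monomials of $F$ have order $\ge3\si+1$. A monomial of $R$ is a product of coordinates, each of order $\le\si$. Multiply these factors one at a time, and stop when the order first exceeds $\si$. The partial product has order between $\si+1$ and $2\si$. So the remaining product has order $\ge\si+1$, and the monomial lies in $K^2$. As $K^2\supset\fm^{2\si+2}$, it follows that $R\in K^2$.

Thus $F\in K^2$. Restricting to $y=0$ gives $f\in I_{\si+1}(\ga)^2$, contrary to the definition of $\si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Lower}]
If $\si_\ga(f)=\ord_\ga J(f)$ the bound is trivial, so assume that Lemma \ref{Lem Monomial} applies. Let $w^{(1)},\dots,w^{(N)}$ determine the type of a stabilization $F$. The lemma gives germs $G_i\in I_{w^{(i)}}(F)$ of order $\le3\si_\ga(f)$. The stratum is an intersection of ideals, so it contains the product $G_1\cdots G_N$. By Lemma \ref{Lem Necessary},
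\[
3N\si_\ga(f)\ge\ord_\ga(G_1\cdots G_N)\ge\ord_\ga J(f).\qedhere
\]
\end{proof}

\begin{Corollary}\label{Cor Example}
Let $f_k=x^5+xy^3+z^3-3x^2yz+x^k\in\mC\{x,y,z\}$, $k\ge6$. Then $\mu(f_k)=3k+7$ and $\NS(f_k)\ge(k-1)/5$. Consequently \eqref{Eq Main} holds.
\end{Corollary}
\begin{proof}
The partial derivatives are
\[
\di_xf_k=5x^4+y^3-6xyz+kx^{k-1},\quad\di_yf_k=3x(y^2-xz),\quad\di_zf_k=3(z^2-x^2y).
\]
The last two cut out the $y$-axis with multiplicity two, the $x$-axis, and the branch $\ga(s)=(s^3,s^4,s^5)$. Along these curves $\di_xf_k$ has orders $3$, $4$ and $3k-3$. So $\mu(f_k)=6+4+(3k-3)$ and $\ord_\ga J(f_k)=3k-3$.

An element of $\fm$ with non-zero linear part has order $3$, $4$ or $5$ along $\ga$. Hence $I_6(\ga)^2\subset\fm^4$. As $f_k$ has multiplicity $3$, we get $\si_\ga(f_k)\le5$. Theorem \ref{Thm Lower} now gives $\NS(f_k)\ge(3k-3)/15$.

The upper bound in \eqref{Eq Main} is Theorem \ref{Thm Upper}. The lower bound is trivial for $\mu<25$. For $\mu\ge25$ take $k=\lfloor(\mu-7)/3\rfloor$ and add $n-3$ squares to $f_k$.
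\end{proof}

In particular, for $k\ge7$ no stabilization of $f_k$ is Newton non-degenerate in any coordinates.

\section{Bounded collections of diagrams}
Theorem \ref{Thm Lower} leaves room for small collections when $f$ is a sum of products of functions that vanish to high order along the polar branches. We show that in two cases this room can be used. The proofs are in \S\ref{Sec Proof Curves} and \S\ref{Sec Proof Yomdin}. Both rest on the construction of \S\ref{Sec Averaging}.

\subsection{Plane curves}
\begin{Theorem}\label{Thm Curves}
For every $f\in\mC\{x_1,x_2\}$ with an isolated critical point,
\[
\ND\big(f+y_1^2+y_2^2+y_3^2+y_4^2\big)\le4845.
\]
\end{Theorem}

\subsection{Yomdin series}
Let $P\in\fm^2\subset\mC\{x_1,\dots,x_n\}$ have a one-dimensional critical locus, and let $\fp_1,\dots,\fp_q$ be the prime ideals of its branches. Let $\ell$ be a linear form such that $P|_{\ell=0}$ has an isolated critical point. By the L\^e--Yomdin formula \cite[Theorem 4.5]{Massey95}, for large $k$ the germ $P+\ell^k$ has an isolated critical point, and its Milnor number is an affine function of $k$. We consider only such $k$.

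\begin{Theorem}\label{Thm Yomdin}\leavevmode
\begin{enumerate}
\item If $P\in\fp_i^2$ for every $i$, then $\NS(P+\ell^k)$ is bounded.
\item Otherwise there are constants $c,C>0$ with $ck\le\NS(P+\ell^k)\le Ck$ for all large $k$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Let $Z\subset(\mC^3,0)$ be an irreducible curve. Then $\NS$ is bounded along every Yomdin series with critical locus $Z$ iff $Z$ is a complete intersection.
\end{Corollary}
\begin{proof}
Let $\fp$ be the ideal of $Z$. The germs that vanish on $Z$ together with their first derivatives form the symbolic square $\fp^{(2)}$. For a prime of height two in a three-dimensional regular local ring, $\fp^{(2)}=\fp^2$ iff $\fp$ is a complete intersection \cite[Corollary 2.5]{Huneke86}. So for a complete intersection we are always in case (1).

Otherwise let $P$ be a general linear combination of generators of $\fp^{(2)}$. Then $P\notin\fp^2$, and by Bertini's theorem the critical locus of $P$ is exactly $Z$. This is case (2).
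\end{proof}

\subsection{Averaging over the orthogonal group}\label{Sec Averaging}
Over $\mC$, a product of two elements of an ideal is minus a sum of two squares of elements of that ideal. So it is enough to treat sums of squares.

\begin{Proposition}\label{Prop Averaging}
Let $f=-(z_1^2+\dots+z_\rho^2)$ with $z_\be\in\fm\subset\mC\{x\}$, and let $F=f+y_1^2+\dots+y_\rho^2$. Suppose we are given an integer $d\ge1$ and finitely many arcs $\ga$, each satisfying
\[
d\cdot\ord_\ga(z_1,\dots,z_\rho)\ge\ord_\ga J(f).
\]
Then there is a collection of at most $\binom{d+\rho^2}{d}$ coordinate systems such that $\ord_\ga J(G)\ge\ord_\ga J(f)$ for each of these arcs and every $G$ in the stratum.
\end{Proposition}
\begin{proof}
Write $z=(z_1,\dots,z_\rho)$. Along any arc the order of the ideal $(z)$ is finite, since $J(f)\subset(z)$. Fix $M$ with $M\ge(d+1)\ord_\ga(z)$ for all the given arcs, and put $\fb=(z)^{d+1}+\fm^M\subset\mC\{x\}$.

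{\it The coordinates.} Let $W$ be the space of functions on the compact group $O(\rho,\mR)$ given by complex polynomials of degree $\le d$ in the matrix entries. Choose a subset $\Omega$ of this group, of cardinality $\dim W\le\binom{d+\rho^2}{d}$, on which no non-zero element of $W$ vanishes identically.

For $g\in\Omega$ take the coordinates $(x,Y)$, where $Y=y-gz(x)$. As $g$ is orthogonal, $F$ vanishes on $\{Y=0\}$. So $F$ has weighted order $\ge M$ if the $x_i$ have weight $1$ and the $Y_\al$ have weight $M$. Apply Lemma \ref{Lem Commode}. Every $G$ in the stratum of the resulting collection satisfies $G(x,gz(x))\in\fm^M$ for all $g\in\Omega$.

Write $G=\sum_lG_l(x,y)$, with $G_l$ homogeneous of degree $l$ in $y$. Then
\begin{equation}\label{Eq Orbit}
\sum_{l\le d}G_l(x,gz(x))\equiv0\mod\fb
\end{equation}
for $g\in\Omega$. As a function of $g$, the left side lies in $W\otimes\mC\{x\}/\fb$. Hence \eqref{Eq Orbit} holds for all $g\in O(\rho,\mR)$.

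{\it Averaging.} For the moment regard $z$ as an independent variable, and put $q=\sum z_\be^2$. Recall that the polynomial invariants of the orthogonal group are the polynomials in $q$. The equivariant polynomial maps $\mC^\rho\to\mC^\rho$ are the products of $z$ with such polynomials \cite{Weyl39}.

With respect to the normalized Haar measure, $\int G_l(x,gz)\,dg$ is invariant. So for $l>0$ it is divisible by $q$. For fixed $\al$, the vector with components $\int g_{\al\be}G_l(x,gz)\,dg$, $\be=1,\dots,\rho$, is equivariant. For $l=1$ it equals $\frac1\rho\di_{y_\al}G(x,0)\,z$. For $l\ne1$ it is a multiple of $qz$.

Now integrate \eqref{Eq Orbit} against $1$ and against $g_{\al\be}$, and use $q(z(x))=-f$. We get
\begin{equation}\label{Eq Averaged}
G(x,0)\in(f)+\fb,\qquad z_\be\cdot\big(\di_{y_\al}G(x,0)+c_\al f\big)\in\fb\quad\text{for all }\al,\be,
\end{equation}
with some $c_\al\in\mC\{x\}$.

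{\it The orders.} Let $\ga$ be one of the arcs, $j=\ord_\ga(z)$ and $a=\ord_\ga J(f)\le dj$. Recall that $\ord_\ga f>a$. Differentiating the first relation in \eqref{Eq Averaged} gives
\[
\di_{x_i}G(x,0)\in(f)+J(f)+(z)^d+\fm^{M-1},
\]
and this ideal has order $\ge a$. In the second relation choose $\be$ with $\ord_\ga z_\be=j$. As $\ord_\ga\fb\ge(d+1)j$, the bracket has order $\ge dj\ge a$. Hence $\ord_\ga\di_{y_\al}G\ge a$.
\end{proof}

\subsection{Proofs. The case of curves}\label{Sec Proof Curves}
To prove Theorem \ref{Thm Curves} we construct an ideal that serves as an approximate square root of $f$. For infinitely near points, proximity and Noether's formula see \cite{Casas00}.

Let $\tilde S\to(\mC^2,0)$ be the minimal embedded resolution of the curve $\{f=0\}$; for a node we take one blowup. Let $T$ be the set of points blown up. For $p\in T$ let $m_p$ be the multiplicity of the strict transform at $p$. Denote by $E_p$ the exceptional curve of $p$ (and its strict transforms), and by $E^*_p$ its total transform on $\tilde S$. Write $p'\to p$ if $p'$ is proximate to $p$, i.e.\ lies on $E_p$. Put
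\[
\nu_p=\lfloor m_p/2\rfloor,\qquad D=\sum_{p\in T}\nu_pE^*_p,\qquad\fa=H^0(\tilde S,\cO(-D))\subset\mC\{x_1,x_2\}.
\]
As $f$ is singular, $\fa$ is an integrally closed $\fm$-primary ideal.

\begin{Lemma}\label{Lem Two Products}
One has $f=g_1h_1+g_2h_2$ with $g_i,h_i\in\fa$.
\end{Lemma}
\begin{proof}
The proximity inequalities $m_p\ge\sum_{p'\to p}m_{p'}$ imply $\nu_p\ge\sum_{p'\to p}\nu_{p'}$. That is, $D\cdot E_p\le0$ for all $p$. For such a divisor, $\cO(-D)$ is generated by its sections and $H^0(\cO(-2D))=H^0(\cO(-D))^2$ \cite[Theorems 12.1 and 7.1]{Lipman69}. The divisor of $f$ on $\tilde S$ is at least $\sum m_pE^*_p\ge2D$. Hence $f\in\fa^2$.

Let $(g_1,g_2)$ be a minimal reduction of $\fa$. For an integrally closed $\fm$-primary ideal of a two-dimensional regular local ring one has $\fa^2=(g_1,g_2)\fa$ \cite[\S5]{Lipman-Teissier81}. The lemma follows.
\end{proof}

Choose the covector defining the polar branches to be a linear form $\ell$ whose zero line is not tangent to $\{f=0\}$. The polar curve is then $\{df\wedge d\ell=0\}$.

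\begin{Lemma}\label{Lem Four}
For each polar branch $\ga$ one has $\ord_\ga f\le4\ord_\ga\fa$.
\end{Lemma}
\begin{proof}
Near a point of $\tilde S$ where the strict transform of $\{f=0\}$ meets the exceptional divisor, there are coordinates with $\ell=t^b$ and $f=t^cw$. There $df\wedge d\ell$ vanishes only on $\{t=0\}$. So the strict transforms of $\ga$ and of $\{f=0\}$ are disjoint on $\tilde S$.

Let $p_0,\dots,p_s$ be the successive points of $T$ on $\ga$. Let $e_i$ be the multiplicity of $\ga$ at $p_i$, and write $m_i=m_{p_i}$. Noether's formula and the definition of $\fa$ give
\[
\ord_\ga f=\sum_{i=0}^sm_ie_i,\qquad\ord_\ga\fa\ge A:=\sum_{i=0}^s\lfloor m_i/2\rfloor e_i .
\]
The sequence $m_i\ge1$ is non-increasing. Let $m_l$ be its last term that is $\ge2$. Since $m\le3\lfloor m/2\rfloor$ for $m\ge2$, we have $\sum_{i\le l}m_ie_i\le3A$. It remains to show that $e_{l+1}+\dots+e_s\le A$ when $s>l$.

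At $p_{l+1}$ the strict transform of $\{f=0\}$ is a smooth branch $B$. If $B$ is transversal to each exceptional curve through this point, then one blowup gives normal crossings there. In this case $s=l+1$ and $p_{l+1}\to p_l$. Otherwise $B$ is tangent to some $E_{p_i}$ with $i\le l$. Then the points of $B$ that remain to be blown up are exactly those it shares with $E_{p_i}$.

In both cases $p_{l+1},\dots,p_s$ are all proximate to one point $p_i$ with $i\le l$. The proximity inequality for $\ga$ gives $e_{l+1}+\dots+e_s\le e_i\le A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Curves}]
By Lemma \ref{Lem Two Products}, $f=-(z_1^2+\dots+z_4^2)$ with $z_\be\in\fa$. By Lemma \ref{Lem Four} and \eqref{Eq Chain}, Proposition \ref{Prop Averaging} applies to all the polar branches at once, with $\rho=d=4$. It gives at most $\binom{20}{4}=4845$ coordinate systems. By Corollary \ref{Cor Sufficient} they determine the type.
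\end{proof}

\subsection{Proofs. The case of hypersurfaces}\label{Sec Proof Yomdin}
\begin{proof}[Proof of Theorem \ref{Thm Yomdin}]
Put $f_k=P+\ell^k$. All the constants below are independent of $k$.

(1) For each $i$ fix a presentation of $-P$ as a sum of squares of elements of $\fp_i$. Write $-\ell^k$ as a sum of two squares of multiples of $\ell^{\lfloor k/2\rfloor}$. Padding with zeros, we get presentations
\[
f_k=-\sum_{\be=1}^\rho\big(z^{(i)}_\be\big)^2,\qquad z^{(i)}_\be\in\fp_i+(\ell^{\lfloor k/2\rfloor}),\qquad i=1,\dots,q,
\]
with $\rho$ independent of $i$ and $k$. By the Nullstellensatz, $(\fp_1\cdots\fp_q)^b\subset J(P)$ for some $b\ge2$.

Let $\ga$ be a polar branch of $f_k$. Put $a=\ord_\ga J(f_k)$ and $e=\min(a,k-1)$. By \eqref{Eq Sum}, $a\le\mu(f_k)=O(k)$. So $a\le C_1e$ for an integer constant $C_1$. From $dP=df_k-k\ell^{k-1}d\ell$ we get $\ord_\ga J(P)\ge e$. Hence $\ord_\ga\fp_i\ge e/(bq)$ for some $i$. Also $\ord_\ga\ell^{\lfloor k/2\rfloor}\ge e/2$. Therefore Proposition \ref{Prop Averaging} applies to $\ga$ and $z^{(i)}$, with $d=C_1bq$.

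It remains to bound the number of polar branches. Let $H=\ker\xi_0$. The polar curve is the complete intersection defined by the derivatives of $f_k$ along $H$, and its intersection with $H$ has length $\mu(f_k|_H)$. So it has at most $\mu(f_k|_H)$ branches. For general $\xi_0$, semicontinuity gives $\mu(f_k|_H)\le\mu(f_k|_{\ell=0})=\mu(P|_{\ell=0})$.

Take the union of the collections for all the polar branches. By Corollary \ref{Cor Sufficient},
\[
\ND\big(f_k+y_1^2+\dots+y_\rho^2\big)\le\mu(P|_{\ell=0})\binom{d+\rho^2}{d}.
\]

(2) The upper bound follows from Theorem \ref{Thm Upper}. For the lower bound, let $\fp$ be the ideal of a branch with $P\notin\fp^2$, and let $\ga$ be the normalization of this branch. By Krull's intersection theorem, $P\notin\fp^2+\fm^b$ for some $b$. Every non-zero ideal of $\mC\{x\}/\fp\subset\mC\{s\}$ contains $s^j\mC\{s\}$ for large $j$. So $I_j(\ga)\subset\fp+\fm^b$ for some $j$, and then $I_j(\ga)^2\subset\fp^2+\fm^b$.

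For $k\ge b$ we conclude that $f_k\notin I_j(\ga)^2$, i.e.\ $\si_\ga(f_k)<j$. On the other hand $dP$ vanishes on $\ga$, so $\ord_\ga J(f_k)\ge k-1$. Theorem \ref{Thm Lower} gives $\NS(f_k)\ge(k-1)/(3j)$.
\end{proof}

\subsection{Some open questions}
\begin{itemize}
\item The two bounds in \eqref{Eq Main} differ by a factor of about $15$. What is the true constant?
\item We made no attempt to optimize the number $4845$. Do two diagrams suffice, stably, for every plane curve?
\item Corollary \ref{Cor Example} concerns particular germs. Is there a sequence of singularity types along which the minimum of $\NS$ over {\it all} representatives tends to infinity?
\item Is $\NS(f)$ bounded above in terms of $n$, the Milnor number of a general hyperplane section, and the supremum of the ratios in Theorem \ref{Thm Lower}?
\end{itemize}

\end{document}
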